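\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{construction}{Construction}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Cl}{{\mathcal C}}

\begin{document}
\title{Embedding cycles in Wenger graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C38, 05C45; Secondary 51E30}

\begin{abstract}
We determine the lengths of all cycles in the Wenger graphs. For every prime power $q\ge 3$ and all $m$, $1\le m\le q-1$, the graph $W_m(q)$ contains a $2k$-cycle for $k=4$ and for all $k$, $6\le k\le q^{m+1}$. This proves a conjecture of Wang, Lazebnik and Thomason for every connected Wenger graph. We also show that the components of the Lazebnik--Ustimenko graphs $D(n,q)$ are hamiltonian.
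\end{abstract}

\maketitle

\section{Introduction}

This paper is about cycles in a family of incidence graphs best known for the cycles that they avoid. We begin with the definitions.

Throughout, $q$ is a power of a prime $p$, $m\ge1$, and $n=m+1$. For $t\in\F_q$, let $d_t=(1,t,\ldots,t^m)$. Any $n$ or fewer of these vectors are linearly independent. A {\it point} is an element of $\F_q^n$, and its {\it height} is its first coordinate. A {\it line of slope $t$} is a coset of $\F_qd_t$; no other lines are considered. The {\it Wenger graph} $W_m(q)$ is the incidence graph of these $q^n$ points and $q^n$ lines. A cycle of length $2k$ in it is called a {\it polygon}, or a {\it $k$-gon}, and an edge is called a {\it flag}. Two polygons are {\it disjoint} if they have no common point and no common line.

For prime $q$ these graphs were introduced by Wenger \cite{Wen91}; see \cite{CLL14} for their several presentations. For $m=1,2,4$ they attain the order of magnitude of the Tur\'an numbers of the cycles of length $4$, $6$ and $10$. For a recent application, see Conlon, Mulrenin and Pohoata \cite{CMP26}. Wang, Lazebnik and Thomason \cite{WLT20} conjectured a positive answer to the following question; see also the survey \cite{LSW17}.

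\medskip

\noindent{\bf Problem 1.} {\it Let $q\ge3$. Does $W_m(q)$ contain a $2k$-cycle for all $k\ne5$ with $4\le k\le q^{m+1}$?}

\medskip

Here one must assume $m\le q-1$. For $m\ge q$ the vectors $d_t$ do not span $\F_q^n$, and $W_m(q)$ is a disjoint union of copies of $W_{q-1}(q)$.

Shao, He and Shan \cite{SHS08} found the required cycles for $m\ge 2$ and $k\le2p$. In \cite{WLT20} this was extended to $k\le4p+1$ for odd $p$, and to $m+2\le k\le q^c$ for fixed $c<1$ and large $q$. At the other end of the range, Alexander, Lazebnik and Thomason (see \cite{LSW17}) showed that $W_m(q)$ is hamiltonian for fixed $m$ and large $q$. The recent theorem of Brada\v c and Janzer \cite{BJ26} on regular expanders also gives hamiltonian cycles, provided that $q$ is large and exceeds a fixed power of $m$. Our results have no restriction on the size of $q$, and the first of them covers every length.

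\begin{theorem}\label{main}
Let $q\ge3$ and $1\le m\le q-1$. Then $W_m(q)$ contains a $2k$-cycle for $k=4$ and for all $k$, $6\le k\le q^{m+1}$. It contains a $6$-cycle if and only if $m=1$, and a $10$-cycle if and only if $m\le\min\{3,q-2\}$.
\end{theorem}

The second concerns the graphs $D(n,q)$ of large girth constructed by Lazebnik and Ustimenko \cite{LU95}.

\begin{theorem}\label{thmD}
For all $n\ge2$ and all prime powers $q$, every component of $D(n,q)$ is hamiltonian.
\end{theorem}

Our starting point is the proof by Lazebnik, Mellinger and Vega \cite{LMV13} that finite affine and projective planes are pancyclic. They set aside a cyclic sequence of lines and match the points of consecutive lines by parallel projection. The resulting cycles are then cut and joined along the lines that were set aside. We use this idea in Lemmas \ref{pencil} and \ref{ladder}, and for $m\ge2$ it gives all the required $k\le q^n-q^{n-1}+1$. For longer polygons we join parallel copies of a polygon by rerouting them. The polygons to be copied come from the `factor group lemma' (see \cite{WG84}), applied along a chain of subgroups in the manner of Witte \cite{Wit86}. The case $k=q^n$ and Theorem \ref{thmD} are short consequences of Witte's theorem itself.

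The next two remarks will be used repeatedly.

\begin{remark}\label{join}
Let $\Cl_1,\ldots,\Cl_s$ be disjoint polygons, and let $(P_i,\ell_i)$ be a flag of $\Cl_i$. Suppose that $P_{i+1}\in\ell_i$ for all $i$ modulo $s$. Replacing the flags $(P_i,\ell_i)$ by the flags $(P_{i+1},\ell_i)$ yields a single polygon on the same points and lines.
\end{remark}

\begin{remark}\label{lift}
Let $H$ be the group of vectors of height $0$. It acts freely on points and on lines by translation. The quotient of $W=W_m(q)$ by $H$ is the complete bipartite graph $\Gamma$ with the heights on one side and the slopes on the other. A closed walk $x_0t_0x_1t_1\cdots x_r$ in $\Gamma$ lifts uniquely from any point of height $x_0$. The ends of the lift differ by the {\it displacement}
\[
\sum_i(x_{i+1}-x_i)d_{t_i}\in H.
\]
For a connected subgraph $G$ of $\Gamma$, let $K(G)$ be the additive group generated by the displacements of its closed walks. If $K(G)\le L\le H$, then the preimage of $G$ in $W/L$ is a disjoint union of copies of $G$.
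\end{remark}

\section{Hamiltonian Cycles}

Witte \cite{Wit86} proved that every connected Cayley digraph of a nontrivial finite $p$-group has a directed hamiltonian cycle.

\begin{lemma}\label{witte}
Let $G$ be a connected bipartite graph with at least four vertices. If a $p$-group $\Pi$ of automorphisms acts regularly on each side, then $G$ is hamiltonian.
\end{lemma}

\begin{proof}
Fix an edge $O\ell$, and let $S$ be the set of $s\ne1$ in $\Pi$ such that $s(O)$ is adjacent to $\ell$. Since $G$ is connected, $S$ generates $\Pi$. List $\Pi$ cyclically as $g_1,g_2,\ldots$ with $g_{i+1}\in g_iS$. Then $g_1(O),g_1(\ell),g_2(O),g_2(\ell),\ldots$ is a hamiltonian cycle.
\end{proof}

\begin{lemma}\label{ham}
If $m\le q-1$, then $W_m(q)$ contains a $q^n$-gon.
\end{lemma}

\begin{proof}
By the binomial theorem there are linear maps $\tau_c$, preserving heights, with $\tau_c(d_t)=d_{t+c}$ for all $t$. The maps $x\mapsto\tau_{v_1}(x)+v$, where $v\in\F_q^n$ has height $v_1$, form a group $\Pi$ of order $q^n$ that is regular on points. If such a map fixes a line, then $v_1=0$, and hence $v=0$. So $\Pi$ is regular on lines, and Lemma \ref{witte} applies.
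\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
We use the following facts from \cite{LU95}. Both sides of $D(n,q)$ are copies of $\F_q^n$, and every vertex has exactly one neighbor with a given first coordinate. There is an edge-transitive group of automorphisms, each of which preserves the sides and adds to every coordinate a function of the preceding ones. This is a $p$-group.

Let $U$ be the group induced on a component by its stabilizer. An element of $U$ adds constants $c$ and $c'$ to the first coordinates on the two sides. By edge-transitivity, all pairs $(c,c')$ occur. An element with $c=c'=0$ that fixes a vertex also fixes its neighbors, and so it is trivial. Thus $U$ is regular on the edges of the component. The subgroup defined by $c=c'$ has index $q$ and acts freely on vertices, so it is regular on each side. Now apply Lemma \ref{witte}.
\end{proof}

\section{Cycles in Dimension Two}

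In this section $m=1$ and $q\ge3$. The first lemma is the construction of \cite{LMV13}, carried out with $q$ parallel classes instead of $q+1$.

\begin{lemma}\label{pencil}
$W_1(q)$ contains a $k$-gon for all $3\le k\le q^2-q+1$, except possibly for $k=q^2-q$ when $q\ge5$.
\end{lemma}

\begin{proof}
Let $l_0,\ldots,l_{q-1}$ be the lines through the origin $O$, with indices modulo $q$. Match $l_{i-1}\setminus\{O\}$ with $l_i\setminus\{O\}$ by lines parallel to $l_{i+1}$. This gives disjoint polygons $\Cl_1,\ldots,\Cl_s$, where $s\le q-1$. Their numbers of points $|\Cl_i|$ are multiples of $q$ with sum $q^2-q$.

Let $u$ be least such that $R=1+|\Cl_1|+\cdots+|\Cl_u|-k\ge0$. Then $R<|\Cl_u|$. An arc that starts on $l_i$, runs through decreasing indices and omits exactly $\delta$ points of its polygon ends on $l_{i+\delta+1}$. We take such arcs in $\Cl_1,\ldots,\Cl_u$. The first starts on $l_0$. Each of the others starts on the line where the previous one ended, and is joined to it by that line. Let $f$ be the remainder of $u+R$ modulo $q$.

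\noindent\textbf{(a)} If $f\ge u$, omit $R$ points of $\Cl_u$, and close the path by $l_f$, $O$, $l_0$.

\noindent\textbf{(b)} If $1\le f<u$, then $R\ge1$. Omit one point of $\Cl_f$ and $R-1$ points of $\Cl_u$. The joining lines have indices in $\{1,\ldots,u\}\setminus\{f\}$, and we close the path as in (a).

\noindent\textbf{(c)} If $f=0$ and $u\le q-2$, omit $R$ points of $\Cl_u$ and close the path by $l_0$. This $(k-1)$-gon uses neither $l_{q-2}$ nor $l_{q-1}$, and its first arc has consecutive points on these two lines. Insert $O$ between them.

In the remaining case $f=0$ and $u=s=q-1$, so $k=q^2-q$. Two of the polygons can be joined by deleting from each the side between $l_i$ and $l_{i+1}$, and using these two lines instead. For $q\le4$ we can do this $q-2$ times with disjoint pairs of lines, which joins all the polygons.
\end{proof}

\begin{lemma}\label{planelong}
$W_1(q)$ contains a $(q^2-R)$-gon for $0\le R\le q$ if $q\ge5$, and for $0\le R\le q-2$ if $q=3,4$.
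\end{lemma}

\begin{proof}
First let $q\ge5$ be prime. Consider the path
\[
(2,0)\rightarrow(1,0)\rightarrow(0,1)\rightarrow(-2,2)\rightarrow(-1,0),
\]
continued by the line $y=x+1$. Its heights are distinct, and so are its slopes $0,-1,-\frac12,-2,1$. Extend its image to a hamiltonian cycle of $\Gamma$ with nonzero displacement. For $q=5$ the displacement is $(0,3)$. For $q\ge7$, order the remaining heights so that the last two increments differ, and exchange the last two slopes if necessary. Repeating this cycle $q$ times gives a $q^2$-gon that contains the $q$ translates of our path by $H$. Each of them may be replaced by the corresponding translate of
\[
(2,0)\rightarrow(-1,0)\rightarrow(-2,2)\rightarrow(0,1),
\]
again continued by $y=x+1$. Each replacement loses one point and uses no new line.

For the other values of $q$ we use the group $\Pi$ of Lemma \ref{ham}. Its law is $(x,y)(x',y')=(x+x',y+y'+xx')$. Thus $\Pi\cong\mathbb Z_\rho^\nu$ with $\nu\ge2$, where $\rho=p$ for odd $p$, and $\rho=4$ for $p=2$. We write it additively. The generating set $S$ of Lemma \ref{witte} contains a basis $s_1,\ldots,s_\nu$. Label the points by $g\in\Pi$ and the lines by $\ell_g$, so that $\ell_g$ contains $g$ and all $g+s_i$.

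In $\langle s_1,s_2\rangle$, take $\rho-1$ steps $s_1$ and one step $s_2$, and do this $\rho$ times, always leaving $g$ by $\ell_g$. We get a $\rho^2$-gon made of $\rho$ rows, whose last points satisfy $g_{i+1}=g_i+s_2-s_1$. The line $\ell_{g_i-s_1}$ contains $g_{i+1}$, and $\ell_{g_{i+1}}$ contains $g_i+s_2$. So we may delete $g_i$ and $\ell_{g_i}$, and traverse row $i+1$ backwards. This loses one point. If $\rho=4$, it can be done for two opposite rows at once.

Any $\rho$ polygons constructed in $\langle s_1,\ldots,s_j\rangle$ can be joined in $\langle s_1,\ldots,s_{j+1}\rangle$. Indeed, translate the $i$th so that it contains the flag $(g,\ell_g)$ with $g=is_{j+1}$, and apply Remark \ref{join}. Other flags of this form survive, so we can iterate. In the end we may lose any number of points up to $q^2/p^2$ for odd $p$, and up to $q^2/8$ for $p=2$. This suffices.
\end{proof}

\section{Cycles in Higher Dimensions}

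We work in two settings. In the {\it full setting}, $3\le n\le q$, all slopes are allowed, and $r=q$. In the {\it reduced setting}, $q\ge4$, $2\le n\le q-1$, only nonzero slopes are allowed, and $r=q-1$. If $p=2$, fix $a\in\F_q\setminus\{0,1\}$, and put $b=a+1$ and $E=\{0,1,a,b\}$.

\begin{definition}
A {\it lap} is a cycle $\Lambda=x_0t_0x_1\cdots x_{r-1}t_{r-1}x_0$ of $\Gamma$ through all allowed slopes, with $x_0=0$, that satisfies the conditions below. Here $x_*$ is the height missed by $\Lambda$ in the reduced setting.
\[
\begin{array}{l|l|l}
 & p\text{ odd} & p=2\\ \hline
\text{full} & x_1=2,\ x_2=1 & x_1=1,\ x_2=b,\ x_3=a\\
\text{reduced} & x_1=1,\ x_*=2 & x_1=1,\ x_2=b,\ x_*=a
\end{array}
\]
Let $w$ be the displacement of $\Lambda$, and let $v_0,\ldots,v_{2r-1}$ be its vertices in order. For $4\le j\le2r-1$, let $G_j$ be the subgraph of $\Gamma$ induced by $v_0,\ldots,v_j$ and $x_*$ (if defined), with the edges $x_0t_i$, $i\ge2$, removed. Put $K_j=K(G_j)$.
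\end{definition}

A $4$-cycle $xtx't'$ has displacement $(x'-x)(d_t-d_{t'})$. The differences of any set of more than $q/2$ elements generate $\F_q$, and $r\ge n$. Hence $K_{2r-1}=H$.

\begin{lemma}\label{top}
There is a lap for which either $K_4=H$, or $w\notin K_j$ and $K_{j+1}=H$ for some $j$.
\end{lemma}

\begin{proof}
In the full setting with $(q,n)=(4,3)$ we have $\sum_td_t=0$. So $w=(b,0,b)$ in the basis $d_{t_0},d_{t_1},d_{t_2}$. The last coordinates of the elements of $K_5$ are $0$ and $a$, while $K_6=H$. This settles that case, and we now exclude it.

We may assume that $K_4\ne H$ for some lap. Choose a lap and an index $j$ with $K_j\ne H$, and with $j$ as large as possible. It is enough to find a lap with $w\notin K_j$ for this $j$. In the full setting with $p=2$ we have $|K_6|\le16<|H|$, so $j\ge6$. Hence $G_j$ always contains the heights $1,2$ (for odd $p$) or $1,a,b$ (for $p=2$). The additive group $D$ generated by its heights is therefore generated by the differences of its nonzero heights. It follows that $K_j$ is generated by the vectors $x(d_t-d_{t'})$, with $x\in D$ and $t,t'$ slopes of $G_j$.

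\noindent\textbf{(a)} Suppose that $v_{j+1}$ is a height. Permuting the slopes of $G_j$ does not change $K_j$, and lets the lap enter $v_{j+1}$ from any of them. The differences of the resulting displacements generate $K_{j+1}/K_j\ne0$. So one of these laps has $w\notin K_j$.

\noindent\textbf{(b)} Suppose that $v_{j+1}=t_i$ and $D=\F_q$. Then $i=n-1$. For any lap, $K_j$ lies in the kernel of a nonzero linear form $g$ vanishing on $d_{t_0},\ldots,d_{t_{i-1}}$. Putting $x_r=0$, we have
\[
g(w)=\sum_{l\ge i}(x_{l+1}-x_l)\,g(d_{t_l}),\qquad g(d_{t_l})\ne0\ \text{ for } l\ge i.
\]
If these values $g(d_{t_l})$ are all equal, then $g(w)=-x_ig(d_{t_i})\ne0$. Otherwise $r>n$, and we put two slopes with different values last. We also choose the heights so that $x_{r-2}\ne2x_{r-1}$. This is automatic for $p=2$. For odd $p$ it is possible because $q\ge5$ and these may be any two elements outside $\{0,1,2\}$. Exchanging the last two slopes now changes $g(w)$, so one of the two orders has $g(w)\ne0$.

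\noindent\textbf{(c)} Suppose that $v_{j+1}=t_i$ and $D\ne\F_q$. Then $q\ge8$. At least $q/2$ heights lie outside $G_j$. So do at least $q/2+1$ allowed slopes, and $q/2\ge|D|\ge i+1\ge n$. Assume that $w\in K_j$ for all orders of these vertices. Exchanging $t_i$ and $t_{i+1}$ shows that
\[
(z-2y+x_i)(d_t-d_{t'})\in K_j
\]
for all distinct heights $y,z$ and allowed slopes $t,t'$ outside $G_j$. The group generated by the numbers $z-2y+x_i$ contains all differences of such heights, and so it also contains $x_i-y$. Hence it is $\F_q$. Thus $K_j=H$, a contradiction.
\end{proof}

\begin{construction}\label{descent}
Fix a lap $\Lambda$ as in Lemma \ref{top}. Pass from each $G_j$ to $G_{j+1}$ by adding $v_jv_{j+1}$, and then the other edges at $v_{j+1}$ one at a time. Each edge enlarges the group of the graph by a factor $1$ or $p$. We obtain a chain
\[
K_4=L_0<L_1<\cdots<L_s=H
\]
with all indices equal to $p$, which contains every $K_j$. If $s\ge1$, we can arrange that $w\notin L_{s-1}$. To do so, take $j$ as in Lemma \ref{top}. First add edges at $v_{j+1}$ that give a basis of $H/K_j$, ending with one at which $w$ has a nonzero coordinate.

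An {\it $L$-cycle} is a closed walk in $\Gamma$ whose lift to $W/L$ is a cycle. Ours will consist of copies of $\Lambda$, some altered and the others {\it intact}. In the reduced setting we also require that the point of height $x_*$ on the first line of each intact copy is unused. We start with the $H$-cycle $\Lambda$, and turn an $L_i$-cycle into an $L_{i-1}$-cycle in two steps.

\noindent\textbf{Step 1.} If the displacement is not in $L_{i-1}$, do nothing. Otherwise, let $uv_{j+1}$ be the edge that enlarged $L_{i-1}$ to $L_i$, and let $G$ be the graph just after it was added. In one intact copy, replace $v_0\cdots v_{j+1}$ by a path in $G_j$ from $x_0$ to $u$, followed by $uv_{j+1}$. Note that $u\neq x_0$, that $x_0$ has two neighbors in $G_j$, and that $G_j-x_0$ is complete bipartite. So the path to $u$ can have $j$ edges or $j-2$ edges, as we please. We call the second choice {\it short}.

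By Remark \ref{lift}, the old and the new path lift to the same copy of $G$ in $W/L_i$. Every vertex of that copy is on the old path, except for its unused point of height $x_*$. So we still have an $L_i$-cycle, and its displacement is now outside $L_{i-1}$.

\noindent\textbf{Step 2.} Repeat the walk $p$ times. The result is an $L_{i-1}$-cycle with the same preimage in $W$, and its displacement is $0$.

Step 1 is not needed for $i=s$. Hence, after each Step 2, the number $M$ of intact copies is a positive multiple of $p$.
\end{construction}

Put $\varepsilon=1$ for odd $p$, and $\varepsilon=0$ for $p=2$.

\begin{lemma}\label{count}
In the full setting, let $L=L_i\ne H$ and $\varepsilon\le q^n-k\le q^{n-1}-1-\varepsilon$. Then Construction \ref{descent} yields a polygon $\Cl$, with $M$ intact copies of $\Lambda$, whose translates by $L$ are disjoint and have $k+R$ points altogether, where
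\[
\varepsilon\le R\le M|L|-1-\varepsilon .
\]
\end{lemma}

\begin{proof}
At each stage, let $k+R$ be the number of points in the preimage in $W$. The inequalities hold at the start, where the group is $H$ and $M=1$. Step 2 changes neither $R$ nor $M|L|$. A replacement in Step 1 lowers $M|L|$ by $|L|$.

If $R\ge|L|+\varepsilon$, we make the short choice, which lowers $R$ by $|L|$ too. Otherwise we make the other choice. Since $M\ge p$, we then have $R\le|L|-1+\varepsilon\le(M-1)|L|-1-\varepsilon$. The final displacement is $0$, so the lift to $W$ is a polygon.
\end{proof}

We must join the translates $\Cl+h$ while losing exactly $R$ points. Fix an initial segment of an intact copy of $\Lambda$. Its $|L|$ translates form a {\it window}, and the one in $\Cl+h$ is {\it strand} $h$. We will replace strands by other paths with the same set of endpoints, using only points and lines of the replaced strands. Such changes in different windows, or on different strands, do not interfere.

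\begin{lemma}\label{odd}
If $p$ is odd and $3\le n\le q$, there is a $k$-gon for all $q^n-q^{n-1}+2\le k<q^n$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{count} with $L=K_4=\F_p(d_{t_1}-d_{t_0})$. Use the windows given by $x_0t_0x_1t_1x_2$. In coordinates relative to $d_{t_0},d_{t_1}$, strand $i\in\F_p$ is
\[
A_i=(-i,i)\xrightarrow{S_i}X_i=(2-i,i)\xrightarrow{T_i}B_i=(2-i,i-1).
\]
The line $S_i$ also contains $B_{i+1}$, and $T_i$ also contains $A_{i-2}$.

A window has {\it shift} $c$ if it joins $A_i$ to $B_{i+c}$ for all $i$. With no loss we can have shift $0$, or shift $3$ by the paths $A_iX_{i+2}B_{i+3}$. With loss $p$ we can have shift $1$ or $2$, by the lines $S_i$ or $T_{i+2}$. For $1\le j\le p-2$, let $U_j$ be the replacement of the strands $-1,0,\ldots,j$ by the paths
\[
B_{-1}X_{-1}B_0,\qquad A_iB_{i+2}\ \ (-1\le i\le j-3),\qquad A_{j-2}X_jA_j,\qquad A_{j-1}B_j .
\]
It loses $j$ points.

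Write $R=cp+j$ with $0\le j<p$. We first lose $j$ points in at most two windows. In each case we give values $\delta$ of the total shift of the other windows for which the result is a single polygon.

\noindent\textbf{(a)} If $j=0$, no window is needed, and any $\delta\ne0$ will do.

\noindent\textbf{(b)} If $1\le j\le p-2$ and $3\nmid j$, use $U_j$ and $\delta=1$. Then $A_i$ leads to $A_{i+3}$ for $-1\le i\le j-3$. This gives three paths from $\{A_{-1},A_0,A_1\}$ to $\{A_{j-2},A_{j-1},A_j\}$. Moreover, $A_0$ is joined to $A_1$, and $A_{j-2}$ to $A_j$. The path from $A_{-1}$ does not end at $A_{j-1}$, so together they form one path from $A_{-1}$ to $B_j$. The other strands close it.

\noindent\textbf{(c)} If $1\le j\le p-3$ and $3\mid j$, then $j\le p-4$. Use $U_{j-1}$ and a translate of $U_1$ on disjoint sets of strands of one window, with $\delta=1$. The argument of (b) applies to each of them.

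\noindent\textbf{(d)} If $j=p-2$, use $U_j$, and write $B'_i=B_{i+2}$. The window joins $A_{-4}$ to $A_{-2}$, $A_{-3}$ to $B'_{-4}$, $B'_{-3}$ to $B'_{-2}$, and every other $A_i$ to $B'_i$. Take $\delta+2=-1$; if $p\ge5$, we may also take $\delta+2=-\frac12$. Then $B'_{-2},B'_{-3},B'_{-4}$ lead to $A_{-3},A_{-4},A_{-2}$, respectively, by paths that cover the other strands. We get one polygon.

\noindent\textbf{(e)} If $j=p-1$, use $U_{p-2}$ in one window and $U_1$ in the next. Since $U_{p-2}$ joins $B_{-1}$ to $B_0$, the two windows together make the same connections as $U_{p-2}$, and they contain no closed cycle. So the values of $\delta$ in (d) will do.

As $R\le Mp-2$, at least $c$ windows remain. We give loss $p$ to $c$ of them, and loss $0$ to the others. Let $p\ge5$. Each remaining window has two possible shifts, so $\nu$ of them give at least $\min\{p,\nu+1\}$ values of $\delta$, by the Cauchy--Davenport theorem. Since $M\ge p$, every value is available in (a)--(d), and all but at most one in (e).

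Finally let $p=3$. If $j\ne0$, both $\delta=0$ and $\delta=1$ will do, by (b), (d) and (e). If $c\ge1$, at least two values of $\delta$ are available, and one of them is suitable. If $c=0$, then $j=R\ne0$ and $\delta=0$.
\end{proof}

Now let $p=2$. Consider a window of four strands whose two steps have distinct increments $\alpha,\beta\in E\setminus\{0\}$:
\[
A_i=(i,i)\xrightarrow{S_i}X_i=(i+\alpha,i)\xrightarrow{T_i}B_i=(i+\alpha,i+\beta),\qquad i\in E.
\]
Here $S_i$ contains $B_{i+\beta}$, and $T_i$ contains $A_{i+\alpha}$. For $\gamma\in\{\alpha,\beta\}$, a {\it $\gamma$-swap} replaces the strands $i$ and $i+\gamma$ by $A_iB_{i+\gamma}$ and $A_{i+\gamma}B_i$. It loses two points. A {\it turn} replaces all four strands by
\[
A_iX_iA_{i+\alpha}\ \ (i=0,\alpha+\beta),\qquad B_iX_iB_{i+\beta}\ \ (i=\alpha,\beta).
\]
It loses nothing.

\begin{lemma}\label{row}
Let four disjoint polygons, indexed by $E$, pass through $M\ge2$ such windows. For every even $R$, $0\le R\le4M-2$, they can be joined with loss $R$. Moreover, any one prescribed point $X_i$ can keep both of its lines.
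\end{lemma}

\begin{proof}
If $R\le4M-4$, make a turn in the window of the prescribed point, and $R/2$ $\alpha$-swaps elsewhere. These swaps preserve the pairing $i\leftrightarrow i+\alpha$, which forms a single cycle with the pairing $i\leftrightarrow i+\beta$.

If $R=4M-2$, make two $\beta$-swaps in one window and $2M-3$ $\alpha$-swaps in the others, avoiding the prescribed point. The resulting permutation of $E$ is odd and interchanges the cosets of $\{0,\alpha\}$. So it is a $4$-cycle.
\end{proof}

\begin{lemma}\label{even}
If $p=2$ and $3\le n\le q$, there is a $k$-gon for all $q^n-q^{n-1}<k\le q^n$.
\end{lemma}

\begin{proof}
For even $k$, apply Lemma \ref{count} with $L=K_4$, and then Lemma \ref{row}.

Let $k$ be odd. We use the group $K_6$, of order $16$, and the windows given by $x_0t_0x_1t_1x_2t_2x_3$. In coordinates relative to $d_{t_0},d_{t_1},d_{t_2}$, strand $ij$ (with $i,j\in E$) is
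\begin{multline*}
A_{ij}=(i+j,i,j)\rightarrow(i+j+1,i,j)\rightarrow(i+j+1,i+a,j)\\
\rightarrow(i+j+1,i+a,j+1)=B_{ij}.
\end{multline*}
We write points as words of three letters. The strands with a given $j$ form {\it row} $j$. Their first two steps admit swaps and turns with $\alpha=1$ and $\beta=a$.

Suppose first that $(q,n)\ne(4,3)$, so that $K_6\ne H$. Lemma \ref{count} gives an even $M$ and an odd $R<16M$. Making all $1$-swaps in two consecutive windows loses $32$ points and changes no connection. So we may assume that $M=2$ and $R\le31$.

In the first window, replace the strands $00$, $10$, $b0$, $a1$, $0a$, $ab$ by the following paths. Only the point $100$ is lost.
\[
\begin{array}{ll}
A_{10}=110,\,1a0,\,1a1=B_{00}; & B_{10}=0b1,\,0b0,\,010,\,a10,\,a11=B_{b0};\\
A_{b0}=bb0,\,ab0,\,a00=B_{a1}; & A_{a1}=ba1,\,aa1,\,a01,\,a0a=A_{0a};\\
B_{0a}=bab,\,baa,\,b0a,\,00a=B_{ab};\quad & A_{ab}=1ab,\,0ab,\,00b,\,000=A_{00}.
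\end{array}
\]
From now on $A_{ij}$ and $B_{ij}$ refer to this window. Each row $j\ne0$ contains just one replaced strand. If the rest of each such row is made into a single path, then $A_{b0}$ is joined to $A_{00}$ through all three of them.

\noindent\textbf{(a)} Let $R\le15$. By the proof of Lemma \ref{row}, the rest of each row $j\ne0$ can be made into a single path with loss $0$, $2$ or $6$. This gives every even total up to $14$. Make a turn in row $0$ of the second window. We get the polygon
\[
A_{10},B_{00},B_{10},B_{b0},B_{a0},A_{a0},A_{00},A_{b0}.
\]

\noindent\textbf{(b)} Let $17\le R\le23$. Replace the whole second window by the $16$ lifts of $x_0t_0x_2t_1x_3$, losing $16$ points. Now $B_{ij}$ leads to $A_{i+b,j+1}$, and the new rows have $\alpha=b$ and $\beta=1$. Make a turn in each of them. This joins $B_{ij}$ to $B_{i+b,j}$ and $A_{ij}$ to $A_{i+1,j}$. We get the polygon
\[
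A_{10},B_{00},B_{b0},B_{10},B_{a0},A_{a0},A_{b0},A_{00},
\]
with loss $17$. In each row $j\ne0$ of the first window we may add the $1$-swap that avoids the replaced strand.

\noindent\textbf{(c)} Let $25\le R\le31$. Replace the second window as in (b), but make turns only in its rows $1$ and $b$. Make two $b$-swaps in its row $0$ and two $1$-swaps in its row $a$. Then $B_{i0}$ leads to $A_{i1}$, and $B_{ia}$ to $A_{i+a,b}$. We get the polygon
\begin{gather*}
A_{00},A_{10},B_{00},A_{01},B_{01},B_{b1},A_{b1},B_{b0},B_{10},A_{11},B_{11},B_{a1},A_{b0},A_{a0},B_{a0},A_{a1},\\
A_{0a},A_{1a},B_{1a},A_{bb},B_{bb},B_{0b},A_{0b},B_{aa},A_{aa},A_{ba},B_{ba},A_{1b},B_{1b},B_{ab},B_{0a},A_{ab},
\end{gather*}
with loss $25$. In the first window we may swap any of the pairs $\{11,b1\}$, $\{aa,ba\}$, $\{0b,1b\}$. These swaps reverse arcs that are disjoint or nested, so the result is still one polygon.

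\medskip

It remains to treat $(q,n)=(4,3)$. Here $d_{t_3}=111$, and strand $ij$ is followed by strand $i,j+b$. Thus $\Lambda$ lifts to eight octagons. The four with $j\in\{1,a\}$ pass through four windows with $\alpha=1$ and $\beta=a$, because $d_{t_2}+d_{t_3}=d_{t_0}+d_{t_1}$. By Lemma \ref{row} they can be joined with any even loss up to $14$, so that the point $1b0$ keeps its line $\ell$ of slope $t_3$. Replace the flag $(1b0,\ell)$ by the path that goes from $\ell$ through
\begin{gather*}
a0b,a1b,0b1,0b0,010,110,bba,bbb,b1b,11b,11a,bb0,ab0,a10,a11,0bb,\\
1bb,1ab,b01,b00,ba0,aa0,00a,000,aaa,aab,0ab,00b,b0b,1a1,1a0,1b0.
\end{gather*}
It adds $31$ distinct points and $31$ distinct lines, all from the other four octagons. This gives $k=49,51,\ldots,63$.
\end{proof}

We now turn to the shorter polygons. The next lemma provides the sequence of lines that will be set aside.

\begin{lemma}\label{base}
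Let $2\le n\le q-1$. There is a polygon whose lines are exactly the $(q-1)q^{n-1}$ lines of nonzero slope, and whose steps along the lines of each slope add up to $0$.
\end{lemma}

\begin{proof}
For $q=3$, take the steps $d_1,d_2$ three times. For $q\ge4$, use Construction \ref{descent} in the reduced setting, never making the short choice. We get a $K_4$-cycle with an intact copy of $\Lambda$ and some displacement $z\in K_4$. Its preimage contains all lines of nonzero slope. Take the window $x_0t_0x_1t_1x_2$ of that copy. Strand $h$ is followed by strand $h+z$. Put $e=d_{t_1}-d_{t_0}$.

If $p=2$, then $K_4=Ee$, and a turn gives a single polygon whatever $z$ is.

Let $p$ be odd, so that $K_4=\F_pe+\F_px_2e$. If $x_2\notin\F_p$, we may assume that $z\notin\F_pe$, because exchanging $t_0$ and $t_1$ in this copy changes $z$ by $(2-x_2)e$. If $x_2\in\F_p$ and $z\ne0$, the preimage is already a single polygon. In all other cases it consists of $p$ polygons, each containing one strand $h\in\F_pe$. In these $p$ strands, replace the middle point by the unused point of height $2$ on the first line. That point lies on the second line of a neighboring strand $h\pm e$, with a fixed sign. So the $p$ polygons are joined cyclically.

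In every case each step occurs a multiple of $p$ times, the direction of travel being irrelevant for $p=2$. Hence the sums vanish.
\end{proof}

\begin{lemma}\label{ladder}
If $3\le n\le q$, there is a $k$-gon for $k=4$ and for all $6\le k\le q^n-q^{n-1}+1$.
\end{lemma}

\begin{proof}
Delete the first coordinate. The lines of slope $0$ become the points of $W_{m-1}(q)$, and the other lines are mapped to its lines of the same slope. Take the polygon of Lemma \ref{base} in $W_{m-1}(q)$. It has $N=(q-1)q^{n-2}$ points, where $N$ is even and $N\ge q(q-1)\ge4q-6$. Since its steps of each slope add up to $0$, it lifts to $q$ disjoint $N$-gons $\Cl_1,\ldots,\Cl_q$. They meet the same lines $l_0,\ldots,l_{N-1}$ of slope $0$, in this order.

Suppose that a polygon contains the arc of $\Cl_1$ from $l_i$ to $l_{i+d+1}$, where $d+2\le N$, and uses none of the lines $l_i,\ldots,l_{i+d+1}$. We can enlarge it in two ways.

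\noindent\textbf{(a)} Take an unused $\Cl_u$. Delete this arc, except for its ends, from $\Cl_1$ and $\Cl_u$. Join the ends by $l_i$ and $l_{i+d+1}$. The number of points changes by $N-2d$.

\noindent\textbf{(b)} For $d\ge1$, take unused $\Cl_u$ and $\Cl_v$, and delete the arc from all three. Join $\Cl_1$ to $\Cl_u$ by $l_i$, and $\Cl_1$ to $\Cl_v$ by $l_{i+d+1}$. Add the path that follows $\Cl_v$ from $l_i$ to $l_{i+1}$, moves along $l_{i+1}$ to $\Cl_u$, and follows $\Cl_u$ to $l_{i+d+1}$. The result is one polygon, and the number of points changes by $2N-2d+1$.

Applying (a) to $\Cl_1$ and $\Cl_2$ gives all even $k$ with $4\le k\le2N$. If $k\ge6$, the arc of $\Cl_2$ in this polygon has an interior point. There we may move along a line $l_i$ to $\Cl_3$ and finish the arc on $\Cl_3$. This gives all odd $k$ with $7\le k\le2N+1$.

Let $3\le j\le q$. Apply (a) with $d=0$ to $j-2$ consecutive disjoint pairs of lines, and then once more with any $d\le N/2-1$. Alternatively, apply it to $j-3$ such pairs, and then apply (b) with any $1\le d\le N/2$. There is room for this because $N\ge4j-6$. We obtain all $k$ with $(j-1)N<k\le jN$.

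Finally, some point of $W_{m-1}(q)$ is not a vertex of the polygon of Lemma \ref{base}. It corresponds to a line $l$ of slope $0$, and it lies on a side of that polygon. Construct the $(qN-1)$-gon so that this is the side between $l_i$ and $l_{i+1}$ in (b). Its lifts in $\Cl_1$ and $\Cl_u$ are unused, and both meet $l$. Join $\Cl_1$ to $\Cl_u$ by these two lines and $l$, instead of by $l_i$. This gives $k=qN+1=q^n-q^{n-1}+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $m=1$, Lemmas \ref{pencil} and \ref{planelong} give all $3\le k\le q^2$. For $m\ge2$, Lemmas \ref{ham}, \ref{odd}, \ref{even} and \ref{ladder} give $k=4$ and all $6\le k\le q^n$.

In a triangle or a pentagon some slope occurs exactly once. So the vectors $d_t$ that occur are dependent, and there are at least $m+2$ of them. This forces $m=1$ for a triangle, and $m+2\le\min\{5,q\}$ for a pentagon.

Conversely, any $m+2$ of the vectors satisfy a relation with nonzero coefficients. For $m=3$ its terms are the steps of a pentagon. For $m=2$, split one term into two nonzero multiples of the same $d_t$, and make them nonconsecutive steps. In both cases consecutive slopes differ and the girth is at least $8$, so the closed walk is a cycle.
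\end{proof}

Our constructions for $k<q^n$ rely on the abelian group $H$, and we do not know how to adapt them to $D(n,q)$. Nevertheless, we expect that Theorem \ref{thmD} can be strengthened as follows.

\begin{conjecture}
Let $n\ge2$ and $q\ge4$. Then every component of $D(n,q)$ contains cycles of all even lengths between its girth and its order.
\end{conjecture}

\end{document}
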